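# Parameter estimation for pair-copula constructions without error propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stepwise semiparametric (SSP) estimator for a pair-copula construction (PCC) is consistent and asymptotically normal when all pair-copula families are correctly specified. We remove this requirement. When the conditional distributions are estimated from local ranks, the stepwise estimator at any level of any regular vine behaves, to first order, as if the arguments of its pair-copula had been observed. The levels below need only satisfy a Lipschitz condition in Hellinger distance, which allows unbounded densities and tail dependence. For the Gaussian copula, no efficiency is lost. The Lipschitz exponent cannot be lowered: under a Hölder condition of order $s<1$, no estimator is uniformly root-$n$ consistent at high levels. For $s$ close to one, we find the minimax exponent at every level $j$. The transition occurs at $s^{j-1}=1/2$.

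## 1. Introduction

Dependence among many variables is often modelled by a pair-copula construction (PCC), which assembles a $d$-variate copula from $d(d-1)/2$ bivariate ones (Joe [11], Bedford and Cooke [2], Aas *et al.* [1]). The pair-copulae are arranged in levels. Their arguments are conditional distributions, computed from the levels below, so estimation usually proceeds upwards. Hobæk Haff [9] proved that the resulting stepwise semiparametric (SSP) estimator is consistent and asymptotically normal, and that it is semiparametrically efficient for the Gaussian copula.

These theorems require a correct family for every pair-copula. One wrong choice may make the estimates above it inconsistent. Nonparametric estimation of the conditional distributions is considered in Section 3.2 of [9], but is set aside because the rate of convergence appears to deteriorate from level to level. Our aim is to determine when it really does.

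Section 2 reviews earlier estimators. Section 3 introduces a re-ranked stepwise semiparametric (RSP) estimator. It is asymptotically normal at every level without any family being correct (Theorem 1), and it remains efficient for the Gaussian copula (Theorem 2). With a smaller smoothness exponent, errors propagate for every estimator (Theorem 3). Section 4 verifies the conditions for the usual families, and Section 5 concludes. The longer proofs are in the Appendix.

We observe $n$ independent copies of an absolutely continuous vector $X=(X_1,\ldots,X_d)$ with unknown margins. A regular vine is given. Its edges are written $e=(a,b|D)$, and the level of $e$ is $j=|D|+1$. Another edge is *below* $e$ if all its variables belong to $D\cup\{a,b\}$. Put
$$U_{a|D}=F_{a|D}(X_a|X_D),\qquad (A,B)=(U_{a|D},U_{b|D}).$$
As in [9], the PCC is simplified: for each edge, $(A,B)$ is independent of $X_D$. Its distribution is the pair-copula $C_e$. Let $P_v$ be the law of $A$ given $B=v$, let $Q_u$ be the law of $B$ given $A=u$, and set $h(u|v)=P_v[0,u]$. The arguments at the next level are $U_{a|D\cup b}=h(A|B)$ and its counterpart with $a$ and $b$ exchanged.

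A *normalised rank* is a rank divided by $n+1$, with ties broken by the observation number. We also write
$$\lambda(u)=\log\frac{u}{1-u},\qquad \sigma_u=\sqrt{u(1-u)},\qquad \nabla_1=\sigma_u^2\frac{\partial}{\partial u},\qquad \nabla_2=\sigma_v^2\frac{\partial}{\partial v}.$$

## 2. Earlier estimators

### 2.1. Semiparametric (SP) estimator

Suppose that the pairs $(A_i,B_i)$, $i=1,\ldots,n$, were observed. Let $(A_i^*,B_i^*)$ be their normalised ranks, with empirical distribution function $C_e^*$. For a family with log-density $\ell(u,v;\vartheta)$, the SP estimator of Genest *et al.* [7] maximises $\int\ell\,dC_e^*$.

Its theory rests on a classical expansion (Ruymgaart *et al.* [20]; see Proposition A.1 of [7] and Tsukahara [23]). Let $\psi$ be continuously differentiable on $(0,1)^2$. Suppose that $\psi$, $\nabla_1\psi$ and $\nabla_2\psi$ are $O((\sigma_u\sigma_v)^{-2\kappa})$ for some $\kappa<1/4$. Then
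$$\sqrt n\int\psi\,d(C_e^*-C_e)=\frac1{\sqrt n}\sum_{i=1}^n\tilde\psi(A_i,B_i)+o_P(1),\tag{1}$$
where the centred, square integrable function $\tilde\psi$ is
$$\tilde\psi(x,y)=\psi(x,y)-\int\psi\,dC_e+\int\Big[\{I(x\le u)-u\}\frac{\partial\psi}{\partial u}+\{I(y\le v)-v\}\frac{\partial\psi}{\partial v}\Big]dC_e(u,v).$$

### 2.2. Stepwise semiparametric (SSP) estimator

Above the ground level, $(A_i,B_i)$ is not observed. SSP approximates it by passing the marginal ranks through fitted parametric $h$-functions. Theorem 1 of [9] gives asymptotic normality for a correctly specified PCC, under conditions on the composed $d$-variate scores. Gauss and Nagler [6] allow the number of parameters to diverge. They also allow misspecification, but the limit is then a pseudo-true value that depends on the families chosen at the lower levels.

### 2.3. Empirical pair-copula

Hobæk Haff and Segers [10] estimate the $h$-functions on windows of constant width and rank the results at each level. They conjecture that the empirical copula of these ranks is asymptotically equivalent to $C_e^*$.

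Gijbels *et al.* [8] prove such an equivalence for location-scale margins; see also Neumeyer and Omelka [14]. Portier and Segers [17] prove it without a location-scale model. They require a single conditioning variable and conditional margins with more than three bounded derivatives, and they exclude the boundary of the unit square. For pseudo-likelihood estimators based on regression residuals, see Chen and Fan [5] and Omelka *et al.* [16]. For arbitrary levels, Nagler and Czado [13] obtain nonparametric rates that do not depend on the dimension.

## 3. Robust PCC parameter estimators

### 3.1. Re-ranked stepwise semiparametric (RSP) estimator

Define the Hellinger distance by $H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$. For $u,v\in[0,1]$, let $H(u,v)$ be the distance between the corresponding Bernoulli laws:
$$H(u,v)^2=(\sqrt u-\sqrt v)^2+(\sqrt{1-u}-\sqrt{1-v})^2 .$$
Fix a bandwidth $w$ and start from the normalised ranks of the $d$ variables. At an edge $e=(a,b|D)$ with inputs $\hat A_i=\hat U_{a|D,i}$ and $\hat B_i=\hat U_{b|D,i}$, proceed as follows.

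1. If a family has been chosen for $e$, let $\hat\theta_e$ maximise $\sum_i\ell(\hat A_i,\hat B_i;\vartheta)$ over $\vartheta\in\Theta$.
2. With $\mathcal N_i=\{k:H(\hat B_k,\hat B_i)\le w\}$, compute the local ranks
$$\tilde U_i=|\mathcal N_i|^{-1}\sum_{k\in\mathcal N_i}I(\hat A_k\le\hat A_i).$$
3. Let $\hat U_{a|D\cup b,i}$ be the normalised rank of $\tilde U_i$. Define $\hat U_{b|D\cup a,i}$ symmetrically.

Steps 2 and 3 are the recursion of [10], except that the windows shrink near 0 and 1. Omelka *et al.* [15] use a similar shrinkage for kernel estimators of a copula. There is no sample splitting or trimming.

**Condition 1** (exponent $s\in(0,1]$). There are versions of the conditional laws such that, for all $x,y\in(0,1)$,
$$\max\{H(P_x,P_y),\,H(Q_x,Q_y)\}\le K|\lambda(x)-\lambda(y)|^s .$$

For a positive, continuously differentiable density $c$, Condition 1 holds with $s=1$ if
$$\sup_u\mathrm E[(\nabla_1\log c)^2\mid A=u]<\infty,\qquad \sup_v\mathrm E[(\nabla_2\log c)^2\mid B=v]<\infty .\tag{2}$$
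To see this, integrate the derivative of $\sqrt c$. The Fisher information bound (2) is familiar from the efficiency theory of bivariate copula models (Bickel *et al.* [3], Section 4.7).

The second condition concerns only the edges whose parameters are wanted. Put $\phi=\partial\ell/\partial\vartheta$, $\dot\phi=\partial\phi/\partial\vartheta^T$ and $\mu(u,v)=\min(u,1-u,v,1-v)$.

**Condition 2.** The set $\Theta$ is compact and convex. The functions $\ell$, $\phi$, $\dot\phi$, $\nabla_1\phi$, $\nabla_2\phi$ and $\nabla_1\nabla_2\phi$ are continuous on $(0,1)^2\times\Theta$ and bounded by a multiple of $\mu^{-\kappa}$, for some $0<\kappa<1/4$. The map $\vartheta\mapsto\int\ell\,dC_e$ has a unique maximiser $\theta_e$. It is interior to $\Theta$, and $\mathcal J_e=-\int\dot\phi(\cdot\,;\theta_e)\,dC_e$ is nonsingular.

If the family contains $C_e$, then $\theta_e$ is the true parameter. Otherwise it gives the best Kullback–Leibler approximation to $C_e$. Write $\phi_e=\phi(\cdot\,;\theta_e)$, and let $\hat C_e$ be the empirical distribution function of the $(\hat A_i,\hat B_i)$.

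**Proposition 1.** *Let $C_e$ and the pair-copulae below $e$ satisfy Condition 1 with $s=1$, and let $1/n\le w\le1/2$. There is a constant $c=c(j,K)$ such that*
$$\sup_{[0,1]^2}|\hat C_e-C_e^*|\le c(\log n)^c\Big(w^2+\frac1{nw}\Big),$$
*except on an event whose probability is $O(n^{-r})$ for every $r$.*

The proof is in Appendix A.2. It leads to the main result.

**Theorem 1.** *Let $\mathcal E$ be a set of edges that satisfy Condition 2. Suppose that these edges, and those below them, satisfy Condition 1 with $s=1$. Let $w\asymp n^{-1/3}$. Then, for each $e\in\mathcal E$, the RSP estimator is consistent and*
$$\sqrt n(\hat\theta_e-\theta_e)=\mathcal J_e^{-1}\frac1{\sqrt n}\sum_{i=1}^n\tilde\phi_e(A_i,B_i)+o_P(1).\tag{3}$$
*Consequently, $\sqrt n(\hat\theta_e-\theta_e)_{e\in\mathcal E}\to_d N(0,V)$, where $V$ has blocks*
$$V_{ee'}=\mathcal J_e^{-1}\,\mathrm E(\tilde\phi_e\tilde\phi_{e'}^T)\,\mathcal J_{e'}^{-1}$$
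*and each function is evaluated at the arguments of its own edge.*

**Proof.** By Proposition 1, $\hat C_e\to C_e$ uniformly in probability. The margins of $\hat C_e$ are uniform on $\{i/(n+1)\}$, so $\int\mu^{-2\kappa}d\hat C_e$ is bounded. Truncation to compact squares now shows that $\int\ell\,d\hat C_e$ and $\int\dot\phi\,d\hat C_e$ converge to the corresponding integrals under $C_e$, uniformly in $\vartheta$. Hence $\hat\theta_e$ is consistent, and
$$\{\mathcal J_e+o_P(1)\}(\hat\theta_e-\theta_e)=\int\phi_e\,d\hat C_e$$
with probability tending to one.

Since $\hat C_e$ and $C_e^*$ have the same margins, integration by parts gives
$$\int\phi_e\,d(\hat C_e-C_e^*)=\iint_{[\frac1{n+1},\frac n{n+1}]^2}(\hat C_e-C_e^*)\,\nabla_1\nabla_2\phi_e\,\frac{du\,dv}{\sigma_u^2\sigma_v^2}.$$
The Fréchet bounds give $|\hat C_e-C_e^*|\le2\mu$. The right-hand side is therefore bounded by a multiple of $(\log n)^2\sup|\hat C_e-C_e^*|^{1-\kappa}$. This is $o_P(n^{-1/2})$ because $\frac23(1-\kappa)>\frac12$. Finally, apply (1), noting that $\int\phi_e\,dC_e=0$. ∎

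Expansion (3) is that of the bivariate SP estimator. In particular, $V_{ee}$ depends only on $C_e$ and its family, whatever the level. If $\kappa$ may be taken arbitrarily small, the proof allows $w=n^{-\beta}$ for any $\beta\in(1/4,1/2)$.

**Theorem 2.** *Assume the conditions of Theorem 1, with Gaussian families on $\mathcal E$.*

(a) *If the copula of $X$ is Gaussian, RSP is semiparametrically efficient in the Gaussian copula model.*

(b) *If $C_e$ is Gaussian with correlation $\rho$, then $\sqrt n(\hat\theta_e-\rho)\to_d N(0,(1-\rho^2)^2)$, whatever the other pair-copulae. When these are unspecified, no regular estimator based on $(X_a,X_b,X_D)$ has a smaller asymptotic variance.*

The proof is in Appendix A.3.

### 3.2. Parametric $h$-functions

Families that can be trusted may still be used to compute the next level.

**Proposition 2.** *Suppose that at some edges the family is correct and satisfies Condition 2, and that all its members satisfy Condition 1 with $s=1$ and a common $K$. Theorem 1 remains true if, at these edges, step 2 is replaced by $\tilde U_i=h(\hat A_i|\hat B_i;\hat\theta_e)$.*

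The proof is in Appendix A.2. Making this replacement at every edge gives SSP with one additional ranking per level.

### 3.3. Smoothness

We now ask whether a different estimator could manage with $s<1$. Fix an edge $e$ at level $j\ge2$ of any regular vine. Let $\mathcal M(s)$ consist of the simplified PCCs in which $C_e$ is Gaussian with $|\rho|\le3/4$ and all other pair-copulae satisfy Condition 1 with exponent $s$. The constant $K$ is fixed and exceeds a sufficiently large absolute constant.

Let $\gamma^*$ be the supremum of all $\gamma$ for which some estimator of $\rho$ has error $O_P(n^{-\gamma})$, uniformly over $\mathcal M(s)$. Put
$$\gamma(\tau)=\min\Big\{\frac12,\ \frac{2\tau}{1+2\tau}\Big\}.$$

**Theorem 3.**

(a) *For $0<s<1$, we have $\gamma^*\ge\gamma(s^{j-1})$. The rate $n^{-1/2}$ is attained if $s^{j-1}>1/2$.*

(b) *For $3/4\le s<1$, we have $\gamma^*\le\gamma(s^{j-2})$.*

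(c) *For $0.99\le s<1$, we have $\gamma^*=\gamma(s^{j-1})$.*

The proof is in Appendices A.4 and A.5. The classes grow as $s$ decreases. Thus, for every $s<1$, the best exponent tends to zero geometrically with the level, and the exponent $s=1$ in Theorem 1 is optimal.

At a level $j\ge70$, the critical smoothness for root-$n$ estimation is exactly $2^{-1/(j-1)}$. For $5\le j<70$, it lies between $2^{-1/(j-2)}$ and $2^{-1/(j-1)}$.

The product $s^{j-1}$ is the usual smoothness of a composition (Schmidt-Hieber [21]). Its critical value here is $1/2$. By comparison, the critical smoothness for an expected conditional covariance given one covariate is $1/4$ (Robins *et al.* [18]).

## 4. Examples

In the first two examples, $\Theta$ is a compact convex subset of the interior of the parameter space. A function is called *moderate* if it is bounded by a polynomial in $\log(1/\mu)$. Moderate functions satisfy the bound in Condition 2 for every $\kappa>0$.

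**Example 4.1.** For the Gaussian copula, $\ell$ is quadratic in $x=\Phi^{-1}(u)$ and $y=\Phi^{-1}(v)$, and $\nabla_1x$ and $\nabla_2y$ are bounded. All functions in Condition 2 are thus moderate. Moreover,
$$\nabla_2\ell=\frac{\rho(x-\rho y)}{1-\rho^2}\,\nabla_2y,$$
which gives (2).

For the Student's $t$-copula, put $x=t_\nu^{-1}(u)$ and $y=t_\nu^{-1}(v)$. Then $\nabla_1x=O(1+|x|)$ and $\partial\ell/\partial x=O((1+|x|)^{-1})$, so (2) holds. By implicit differentiation, each derivative of $x$ with respect to $(\lambda(u),\nu)$ is $1+|x|$ times a moderate function. Each differentiation of $\ell$ in $x$ gains a factor $(1+|x|)^{-1}$, and likewise for $y$. Hence the functions in Condition 2 are moderate, also when $\nu$ is estimated.

**Example 4.2.** Put $x=-\log u$ and $y=-\log v$. Both $\nabla_1x$ and $\nabla_1\log x$ are bounded, and both $x$ and $\log x$ are moderate. For the Clayton copula with $\vartheta>0$,
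$$\ell=\log(1+\vartheta)+(1+\vartheta)(x+y)-(2+1/\vartheta)\log(e^{\vartheta x}+e^{\vartheta y}-1).$$
For the Gumbel copula with $\vartheta>1$ and $z=(x^\vartheta+y^\vartheta)^{1/\vartheta}$,
$$\ell=x+y-z+(\vartheta-1)\log(xy)+(1-2\vartheta)\log z+\log(z+\vartheta-1).$$
All derivatives of $\log(e^p+e^q-1)$ on $[0,\infty)^2$, and of $\log(e^p+e^q)$ on $\mathbb R^2$, are bounded. Also $z\le x+y$ and $0\le\partial z/\partial x\le1$. In both families, $\nabla_1\ell$ and $\nabla_2\ell$ are therefore bounded, and the functions in Condition 2 are moderate.

The Frank density is smooth and positive on the closed square, so it is covered too. Rotations preserve the conditions.

**Example 4.3.** Let $X_2,Z_1,Z_3$ be independent standard normal variables, and let $X_l=\frac12\cos X_2+Z_l$ for $l=1,3$. Then $C_{13|2}$ is Gaussian with $\rho=0$. The ground level satisfies Condition 1 with $s=1$, by Step 3 of Appendix A.5.

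Fit Gaussian families at all three edges. By symmetry, the ground level SSP estimates tend to zero. The SSP estimate of $\rho$ then tends to the normal scores correlation of $X_1$ and $X_3$, which is
$$\operatorname{Var}\,\mathrm E[\Phi^{-1}(F_1(X_1))\mid X_2]>0 .$$
Thus SSP is inconsistent, whereas RSP satisfies $\sqrt n\,\hat\rho\to_dN(0,1)$.

## 5. Concluding remarks

Under Condition 1 with $s=1$, each pair-copula parameter can be estimated as if its own bivariate sample were available. For rougher pair-copulae, the propagation of errors described in [9] is unavoidable.

We have retained the simplifying assumption and a known vine, and have not treated parameters shared between edges. At the edge of interest, Condition 2 asks somewhat more than the bivariate theory does. Efficiency is proved only for Gaussian edges. For $3/4\le s<0.99$, the bounds in Theorem 3 are one level apart, and we have not determined the exact exponent in general.

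## Appendix

We write $x\lesssim y$ for $x\le cy$, and $x\preceq y$ for $x\le cy(\log n)^c$. The constant $c$ depends neither on $n$ nor on the particular distribution in the class considered. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-r})$ for every $r$. Such bounds are uniform below, so polynomially many of them may be combined.

### A.1. Hellinger bounds

The function $H^2$ is jointly convex, and $|P(E)-Q(E)|\le H(P(E),Q(E))\le H(P,Q)$ for every event $E$. Also,
$$H(u,u')^2\le\min\{2|u-u'|,\ (u-u')^2/\sigma_u^2\}.$$
The ball $\mathcal B(u,r)=\{u':H(u,u')\le r\}$ is an interval of length $\lesssim r(\sigma_u+r)$. If $r\le\sigma_u/2$, its length is at least $r\sigma_u$, and $\lambda$ varies on it by $\lesssim r/\sigma_u$. Condition 1 thus gives
$$H(P_v,P_{v'})\lesssim\min(1,r/\sigma_v)^s\qquad\text{if }H(v,v')\le r,\tag{4}$$
and likewise for $Q$. It also makes every $P_v$ absolutely continuous: for a null set $E$, the map $v\mapsto P_v(E)$ is continuous and has integral zero.

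Let $\bar\xi$ be the mean of $N$ independent variables with values in $[0,1]$. The Kullback–Leibler divergence dominates $H^2$, so Hoeffding's bound yields
$$\Pr\{H(\bar\xi,\mathrm E\bar\xi)>t\}\le2e^{-Nt^2}.\tag{5}$$
In particular, $\bar\xi\le2\mathrm E\bar\xi+2(\log n)^2/N$ w.o.p.

Finally, if $H(\tilde A,A)\le M$ and $\mathcal B(x,M)=[x^-,x^+]$, then
$$I(A<x^-)\le I(\tilde A<x)\le I(\tilde A\le x)\le I(A\le x^+).\tag{6}$$

**Lemma 1.** *Let the copula $C$ satisfy Condition 1, and define*
$$g(v,r)=\sup\{H(h(u|v),h(u'|v')):H(u,u')\le r,\ H(v,v')\le r\}.$$

(a) $\int_0^1g(v,r)^2dv\lesssim r^{2s}\log(2+1/r)$.

(b) *If $s=1$, then $C\{\mathcal B(u,r)\times\mathcal B(v,r)\}\lesssim r^2$ for all $u,v$.*

**Proof.** (a) Assume $r\le1$. The cost of replacing $v'$ by $v$ is bounded by (4), and
$$\int_0^1\min(1,r/\sigma_v)^{2s}dv\lesssim r^{2s}\log(2+1/r).\tag{7}$$
For the first argument, put $u=\sin^2t$. If $H(u,u')\le r$, then $|t-t'|\le2r$. Let $f(t,v)$ be the density of $(\arcsin\sqrt A,B)$, extended by zero to $t\in\mathbb R$. By monotonicity of $h$ and the bound for events,
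$$H(h(u|v),h(u'|v))^2\le\int\{\sqrt{f(t+2r,v)}-\sqrt{f(t,v)}\}^2dt .$$
The marginal density of $t$ is $p(t)=\sin2t$ on $(0,\pi/2)$. The integral of the right-hand side over $v$ is at most
$$2\int\{\sqrt{p(t+2r)}-\sqrt{p(t)}\}^2dt+2\int_{0<t<\pi/2-2r}p(t)\,H(Q_{\sin^2(t+2r)},Q_{\sin^2t})^2dt .$$
The first term is $\lesssim r^2\log(2+1/r)$. The second is bounded by (4) and (7).

(b) Assume $\sigma_u\le\sigma_v$, and write $I_r=\mathcal B(u,r)$ and $J_r=\mathcal B(v,r)$. If $r\ge\sigma_u/2$, then $|I_r|\lesssim r^2$, which suffices. Otherwise, put
$$\psi(I,J)=\{C(I\times J)/(|I||J|)\}^{1/2}.$$
The ratio $C(I\times J)/|I|$ is the average of $Q_x(J)$ over $x\in I$. By (4), $\sqrt{Q_x(J)}$ varies by $\lesssim r/\sigma_u$ on $I_r$. Halving the two radii in turn gives
$$|\psi(I_{r/2},J_{r/2})-\psi(I_r,J_r)|\lesssim\frac{r/\sigma_u}{\sqrt{r\sigma_v}}+\frac{r/\sigma_v}{\sqrt{r\sigma_u}}\lesssim\Big(\frac{r/\sigma_u}{\sigma_u\sigma_v}\Big)^{1/2}.$$
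At a radius in $[\sigma_u/4,\sigma_u/2]$, we have $\psi^2\le1/|J_r|\lesssim1/(\sigma_u\sigma_v)$. Summing the geometric series gives the same bound at all smaller radii. Since $|I_r||J_r|\lesssim r^2\sigma_u\sigma_v$, the claim follows. ∎

### A.2. Proofs of Propositions 1 and 2

In the next two lemmas, the pairs $(A_i,B_i)$ are a random sample from a copula $C$, independent of a $\sigma$-field $\mathcal F$. The variables $M_i\ge0$ are $\mathcal F$-measurable, and $\bar M^2=n^{-1}\sum_iM_i^2$.

**Lemma 2.** *The following holds w.o.p. Whenever $H(\tilde A_i,A_i)\le M_i$ for all $i$, the normalised ranks $\hat A_i$ of the $\tilde A_i$ satisfy*
$$H(\hat A_i,A_i)\le M_i+\bar M+cn^{-1/2}\log n\quad\text{for all }i.$$

**Proof.** Let $x\in\{0,1/n,\ldots,1\}$. By (6), the proportions of $\tilde A_i<x$ and of $\tilde A_i\le x$ lie between two means of conditionally independent indicators. Their conditional expectations are $n^{-1}\sum_ix_i^\pm$. By convexity, these are within $H$-distance $\bar M$ of $x$. By (5), both proportions are then w.o.p. within $\bar M+n^{-1/2}\log n$ of $x$.

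Apply this at the two grid points surrounding $\tilde A_i$. It gives $H(\hat A_i,\tilde A_i)\le\bar M+cn^{-1/2}\log n$. ∎

The next proof avoids sample splitting by conditioning on one whole column. Shah and Peters [22] use this device under conditional independence.

**Lemma 3.** *Let $C$ satisfy Condition 1 with $s=1$, and let $\delta\ge n^{-1/3}$. Let $(\hat A_i)$ be normalised ranks determined by $\mathcal F$ and $(A_i)$, and let $(\hat B_i)$ be normalised ranks determined by $\mathcal F$ and $(B_i)$. The following holds w.o.p. If $\bar M\preceq\delta$, and if $H(\hat A_i,A_i)\le M_i$ and $H(\hat B_i,B_i)\le M_i$ for all $i$, then $\sup|\hat C-C^*|\preceq\delta^2$.*

**Proof.** Increase each $M_i$ by $cn^{-1/2}\log n$. By Lemma 2, the same bounds then hold for $A_i^*$ and $B_i^*$. It suffices to consider a fixed point $(u,v)$ of the rank grid. Put
$$\xi_i=I(\hat A_i\le u)-I(A_i^*\le u),\qquad\alpha_i=I\{A_i\in\mathcal B(u,M_i)\},$$
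and define $\eta_i$ and $\beta_i$ likewise from the second coordinate.

If $\alpha_i=0$, both indicators in $\xi_i$ equal $I(A_i\le u)$. Hence $n(\hat C-C^*)(u,v)$ differs by at most $2\sum_i\alpha_i\beta_i$ from
$$\sum_i\xi_iI(B_i\le v)+\sum_i\eta_iI(A_i\le u).$$
We treat the first sum; the second is symmetric. Both sequences in $\xi_i$ are normalised ranks, so $\sum_i\xi_i=0$. The sum therefore equals
$$\sum_i\xi_i\{I(B_i\le v)-Q_{A_i}[0,v]\}+\sum_i\xi_i\{Q_{A_i}[0,v]-Q_u[0,v]\}.$$
Given $\mathcal F$ and all the $A_i$, the $\xi_i$ are fixed and the first part has independent centred terms. It is w.o.p. bounded by $(\sum_i\xi_i^2)^{1/2}\log n$, and $|\xi_i|\le\alpha_i$.

Conditionally on $\mathcal F$, Lemma 1(b) and (4) give $\mathrm E\alpha_i\le2M_i$, $\mathrm E\alpha_i\beta_i\lesssim M_i^2$ and
$$\mathrm E\,\alpha_i\big|Q_{A_i}[0,v]-Q_u[0,v]\big|\lesssim M_i(\sigma_u+M_i)\min(1,M_i/\sigma_u)\lesssim M_i^2 .$$
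Applying (5) to these three sums yields $|\hat C-C^*|\preceq\delta^2+(\delta/n)^{1/2}\le2\delta^2$. ∎

**Proof of Proposition 1.** Put $\delta=w+(nw)^{-1/2}$, so that $\delta\ge n^{-1/3}$. Let $\mathcal F_D$ be generated by the observations of $X_D$. By construction, $\hat U_{a|D,i}$ is $\mathcal F_{D\cup a}$-measurable. Up to null sets, $\mathcal F_{D\cup a}$ is generated by $\mathcal F_D$ and the $U_{a|D,i}$.

In view of Lemma 3, it suffices to find, for each argument $U_{a|D}$, variables $M_i$ that are $\mathcal F_D$-measurable and satisfy
$$H(\hat U_{a|D,i},U_{a|D,i})\le M_i\ \text{ for all }i,\qquad\bar M\preceq\delta,\qquad\text{w.o.p.}\tag{8}$$
For $D=\varnothing$, this is Lemma 2. Suppose that (8) holds for both arguments of an edge, and let $M_i$ be the larger of the two bounds. Put $g_i=g(B_i,M_i+w)$. Lemma 1(a) and (5), applied conditionally on $\mathcal F_D$, give $n^{-1}\sum_ig_i^2\preceq\delta^2$ w.o.p.

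Now condition on $\mathcal F_{D\cup b}$. The windows $\mathcal N_i$ are then fixed, and the $A_k$ are independent with laws $P_{B_k}$. Fix $i$ and a point $x$ of the rank grid. By (6), the mean of $I(\hat A_k\le x)$ over $\mathcal N_i$ lies between two means of independent indicators. Their success probabilities are $h(x_k^\pm|B_k)$.

For $k\in\mathcal N_i$, we have $H(B_k,\hat B_i)\le M_k+w$. These probabilities are therefore within $H$-distance $g_k$ of $h(x|\hat B_i)$. Apply convexity and (5) simultaneously for all $i$ and $x$, and then take $x=\hat A_i$. Since $h(\hat A_i|\hat B_i)$ is within $g_i$ of $h(A_i|B_i)$, we obtain w.o.p.
$$H(\tilde U_i,h(A_i|B_i))\le M_i':=g_i+\Big(\frac1{|\mathcal N_i|}\sum_{k\in\mathcal N_i}g_k^2\Big)^{1/2}+\frac{\log n}{|\mathcal N_i|^{1/2}} .\tag{9}$$

The $M_i'$ are $\mathcal F_{D\cup b}$-measurable. Two points of $\mathcal N_k$ on the same side of $\hat B_k$ belong to each other's windows, so $\sum_{i\in\mathcal N_k}|\mathcal N_i|^{-1}\le2$. Moreover, $|\mathcal N_i|\ge nw\sigma_{\hat B_i}$ and $n^{-1}\sum_i\sigma_{\hat B_i}^{-1}\lesssim1$. Therefore
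$$\frac1n\sum_iM_i'^2\lesssim\frac1n\sum_ig_i^2+\frac{(\log n)^2}{nw}\preceq\delta^2 .$$
The variables $h(A_i|B_i)$ are independent, uniform and independent of $\mathcal F_{D\cup b}$. Lemma 2 now gives (8) for $U_{a|D\cup b}$. ∎

**Proof of Proposition 2.** Let $\psi(v)$ be the Hellinger distance between the laws $P_v$ under $\vartheta$ and under $\theta_e$. By Condition 2, the Fisher information is bounded on $\Theta$. Hence $\int\psi^2dv\lesssim|\vartheta-\theta_e|^2$.

The function $\psi$ is bounded and Lipschitz in $\lambda(v)$. It thus exceeds $\psi(v)/2$ on an interval of length $\gtrsim\sigma_v^2\psi(v)$, and so
$$\psi(v)\lesssim(|\vartheta-\theta_e|/\sigma_v)^{2/3}.$$
Repeat the induction above, now with probability tending to one. Once (8) holds for the arguments of $e$, Lemma 3 and the proof of Theorem 1 give $|\hat\theta_e-\theta_e|\le n^{-1/2}\log n$. We may then replace the bound in (9) by
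$$M_i'=g_i+c\,(n^{-1/2}\log n/\sigma_{\hat B_i})^{2/3}.$$
It is $\mathcal F_{D\cup b}$-measurable and has mean square $\preceq n^{-2/3}$. ∎

### A.3. Proof of Theorem 2

Put $x=\Phi^{-1}(A)$ and $y=\Phi^{-1}(B)$. For a Gaussian $C_e$,
$$\phi_e=\frac{\rho(1-\rho^2)-\rho(x^2+y^2)+(1+\rho^2)xy}{(1-\rho^2)^2},\qquad\mathcal J_e=\frac{1+\rho^2}{(1-\rho^2)^2}.$$
The correction term in $\tilde\phi_e$ is $\rho(x^2+y^2-2)/\{2(1-\rho^2)\}$. Hence
$$\mathcal J_e^{-1}\tilde\phi_e=xy-\rho(x^2+y^2)/2,$$
which has variance $(1-\rho^2)^2$.

(a) Here $x$ and $y$ are standardised regression residuals of the latent normal vector. The last display is thus the influence function of its sample partial correlation. The normal scores correlations are efficient and asymptotically equivalent to the latent sample correlations (Klaassen and Wellner [12]). RSP is asymptotically equivalent to the partial correlations computed from them, and is therefore efficient.

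(b) Keep the law of $X_D$ and the original transformations $F_{a|D}$ and $F_{b|D}$. Let $(x,y)\sim N(0,\Sigma)$ be independent of $X_D$, with $\Sigma$ unrestricted. In this submodel, $C_e$ is Gaussian and the information bound for its correlation is $(1-\rho^2)^2$.

It remains to check that the submodel consists of simplified PCCs. Edges inside $D$ are unchanged. Every other edge below $e$ has the form $(a,c|D')$ or $(b,c|D')$. Use the original transformations throughout, and suppose that $U_{a|D'\cup c}$ is independent of $X_{D'\cup c}$. This holds when $D'\cup c=D$. The pair $(U_{a|D'},U_{c|D'})$ is a function of $(U_{a|D'\cup c},U_{c|D'})$, and is therefore independent of $X_{D'}$. Thus the conditional copula at this edge is constant, and the argument continues downwards. The same holds for $b$. ∎

### A.4. Proof of Theorem 3(a)

Put $\tau=s^{j-1}$, $m=\lfloor n^{1/(1+2\tau)}\rfloor$ and $\delta=m^{-\tau}$, so that $m\asymp n\delta^2$. Split the sample into three parts. For notational ease, let each have size $n$.

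For conditional distribution functions of $X_a$ given $Z=X_D$, define
$$\Delta_{G,G'}(z)=\sup_xH(G(x|z),G'(x|z)),\qquad d(G,G')^2=\mathrm E\,\Delta_{G,G'}(Z)^2 .$$
We shall estimate $F=F_{a|D}$ with $d$-error $\preceq\delta$.

*Step 1: a net of $h$-functions.* Let $\psi_v(u)=\{h(u|v)+n^{-4}\}^{1/2}$, and let $f,f'$ be the densities of $P_v,P_{v'}$. Then
$$\Big|\frac f{\psi_v}-\frac{f'}{\psi_{v'}}\Big|\le|\sqrt f-\sqrt{f'}|\Big(\frac{\sqrt f}{\psi_v}+\frac{\sqrt{f'}}{\psi_{v'}}\Big)+\frac{\sqrt{ff'}}{\psi_v\psi_{v'}}|\psi_v-\psi_{v'}| .$$
We have $\int f/\psi_v^2\lesssim\log n$. By Cauchy–Schwarz, the total variation of $\psi_v-\psi_{v'}$ is therefore $\preceq H(P_v,P_{v'})$.

Restrict $u$ and $v$ to the grid $\{k/n^2:0<k<n^2\}$. Define $v_l$ by rounding $\lambda(v)$ down to a multiple of $2^{-l}$. Then
$$\psi_v=\psi_{v_0}+\sum_{1<2^l\le m}(\psi_{v_l}-\psi_{v_{l-1}})+O(m^{-s}).$$
As $v$ varies, there are $\preceq2^l$ different terms of index $l$, each with variation $\preceq2^{-ls}$. On the grid, each is within $m^{-s}$ of a step function with values in $m^{-s}\mathbb Z$ and $\preceq(m2^{-l})^s$ jumps. A jump is specified by $O(\log n)$ bits. The total number of bits is thus $\preceq\sum_l2^l(m2^{-l})^s\preceq m$.

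Encode $1-h$ in the same way, and keep one $h$-function for each code. This gives a net with log-cardinality $\preceq m$ and with $H$-accuracy $\preceq m^{-s}$ on the grid.

*Step 2: candidates.* Put $u_k=\sin^2\{\pi k/(2m)\}$. A candidate margin takes the value $u_k$ on $[x_k,x_{k+1})$. Here $x_0=-\infty$, $x_m=\infty$, and $x_1\le\cdots\le x_{m-1}$ are observations from the first subsample. There are at most $n^m$ choices.

For each variable $l$, w.o.p. one choice satisfies $|F_l(x_k)-u_k|\le(\log n)^2/n$ for all $k$. Call $x$ *central* if $F_l(x)\in[\delta^2,1-\delta^2]$. At central points, this choice has $H$-error $\preceq m^{-1}+(n\delta)^{-1}\lesssim m^{-1}$.

Compose candidate margins and net elements along the vine, rounding all arguments to the grid. This gives a family $\mathcal G$ of functions $G(x|z)$, nondecreasing in $x$, with $\log|\mathcal G|\preceq n\delta^2$. Let $G^\circ$ be composed of the approximations just described.

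Suppose that both inputs to an edge have error at most $M$ at central points, where $M$ is a function of the conditioning variables of that edge. The output then has error $\preceq m^{-s}+g(B,M+2/n)$. By Lemma 1(a) and Jensen's inequality, $j-1$ such steps give a bound $M(z)$ with $\mathrm EM(Z)^2\preceq m^{-2\tau}=\delta^2$.

The probability that $Z$ has a noncentral coordinate is $O(\delta^2)$. Below the $\delta^2$-quantile $x_*$ of $X_a$, monotonicity bounds the squared error by $4F(x_*|z)+4M(z)^2$, and $\mathrm EF(x_*|Z)=\delta^2$. The upper tail is symmetric. Thus $d(G^\circ,F)\preceq\delta$.

*Step 3: selection.* We use pairwise tests, following Le Cam and Birgé (see [4]). For each unordered pair $G,G'\in\mathcal G$, choose $x(z)$ attaining $\Delta_{G,G'}(z)$. Let $p,p',\pi$ be the values of $G,G',F$ there. Put $\bar p=(p+p')/2$ and $W=(p-p')/\sigma_{\bar p}^2$, with $0/0=0$. On the second subsample, compute
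$$T(G,G')=\frac1n\sum_iW(Z_i)\{I(X_{ai}\le x(Z_i))-\bar p(Z_i)\}=-T(G',G).$$
We have $|W|\le4$. The quantity $R^2=W(p-p')=W^2\sigma_{\bar p}^2$ lies between $2\Delta_{G,G'}^2$ and $4\Delta_{G,G'}^2$.

Take $G=G^\circ$ and write $\Delta=\Delta_{G^\circ,F}$. Then $|\pi-p|\lesssim\Delta(\sigma_p+\Delta)$ and $\sigma_p^2\le2\sigma_{\bar p}^2$. Given $Z_i$, a summand therefore has mean $R^2/2+O(R\Delta+\Delta^2)$ and second moment $O(R^2+\Delta^2)$. By Bernstein's inequality and a union bound, for a sufficiently large $c$, w.o.p.
$$T(G^\circ,G')>0\quad\text{for all }G'\in\mathcal G\text{ with }d(G^\circ,G')\ge\delta(\log n)^c .$$
By (5), the empirical version $\hat d$ of $d$ satisfies $|\hat d-d|\preceq\delta$ on $\mathcal G^2$, w.o.p.

Let $\hat G$ minimise $\max\{\hat d(G,G'):T(G,G')\le0\}$ over $G\in\mathcal G$. This criterion is $\preceq\delta$ at $G^\circ$, and hence at $\hat G$. Antisymmetry of $T$ gives $\hat d(\hat G,G^\circ)\preceq\delta$, so $d(\hat G,F)\preceq\delta$.

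*Step 4: estimation.* Treat $F_{b|D}$ in the same way. Apply both estimates to the third subsample and rank the results. Lemmas 2 and 3 apply, with $\mathcal F$ generated by the first two subsamples and all the $Z_i$. They give $\sup|\hat C-C_e^*|\preceq\delta^2$ w.o.p.

Since $C_e(\frac12,\frac12)=\frac14+(2\pi)^{-1}\arcsin\rho$, we can estimate $\rho$ with error $O_P\{n^{-1/2}+\delta^2(\log n)^c\}$, uniformly over $\mathcal M(s)$. ∎

### A.5. Proof of Theorem 3(b) and (c)

We prove the bound $\gamma^*\le\gamma(\tau)$ in (c), where $\tau=s^{j-1}$, and give the changes for (b) at the end. A normal submodel shows that $\gamma^*\le1/2$, so assume $\tau<1/2$.

Fix $\epsilon>0$ such that $1/(6\epsilon)$ is an integer. Define $m$ by $n=m^{1+2\tau-\epsilon}$, so that $n\le m^2$. We construct a mixture of $n$-fold products of members of $\mathcal M(s)$, all with $\rho=2^{-1/2}$. It will be contiguous to the $n$-fold product of a single member whose $\rho$ differs by order $m^{-2\tau}$. This implies $\gamma^*\le2\tau/(1+2\tau-\epsilon)$, and we then let $\epsilon\to0$.

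*Step 1: an auxiliary variable.* Fix an integer $N\ge4/\tau$. We need a bounded variable $\xi$ with three properties:

- its quantile function $\Xi$ is Lipschitz;
- its fractional part is uniform;
- given its fractional part, its first $N$ moments are those of $N(0,\varsigma^2)$, for some constant $\varsigma>0$.

Let $z_0,\ldots,z_N$ be the Gauss–Hermite nodes for $N(0,1)$, and let $z_*>\max|z_i|$. For $y\in[0,1)$, give weight $\varsigma^{-2}$ to each point of $(y+\mathbb Z)\cap[-\varsigma z_*,\varsigma z_*]$. Add further weights at the points nearest to $\varsigma z_0,\ldots,\varsigma z_N$, so as to match the moments of orders $0,\ldots,N$.

After scaling by $\varsigma$, this Vandermonde system converges to the Gauss–Hermite system as $\varsigma\to\infty$, uniformly in $y$. The added weights are therefore positive for large $\varsigma$. Taking $y$ uniform gives a density that is bounded below on its supporting interval, as required.

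*Step 2: the model.* By descending from $e$, label its variables $Y_1,\ldots,Y_{j+1}$ so that $(t-1,t|1,\ldots,t-2)$ is an edge for $2\le t\le j+1$, the last being $e$. In the subvine on $1,\ldots,t$, variable $t$ has one ground level neighbour $r(t)$. We have $r(2)=1$, and $r(t)\le t-2$ for $t\ge3$. Variables outside $e$ are taken to be independent of everything else.

With independent standard normal $Z_t$, define $Y_1=Z_1$, $Y_{j+1}=Z_j+Z_{j+1}$ and
$$Y_t-G_t(Y_{r(t)},Y_t)=\eta_t:=Z_t+f_{t-1}(Z_{t-1}),\qquad2\le t\le j.\tag{10}$$
Put $p_2=m^{-s}$ and $p_{t+1}=c_0p_t^s$, for a small constant $c_0$. Thus $p_j\asymp m^{-\tau}$ and $np_j^2\asymp m^{1-\epsilon}$. Let $f_1=0$ and
$$f_t(x)=p_{t+1}\,\Xi\{2\operatorname{dist}(x/p_t,\mathbb Z)\},\qquad t\ge2 .$$
If $x$ is uniform modulo $p_t$, then $f_t(x)$ is distributed as $p_{t+1}\xi$. It is then centred, and uniform modulo $p_{t+1}$.

Put $T=7$ and $G_t=0$ for $t>T$. For $t\le T$, the function $G_t(x,y)$ is a sum of random *layers* of the form
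$$p_t\sum_{0\le i<m_1}\ \sum_{0\le k<m_2}\zeta_{ik}\,\chi(m_1\Phi(x)-i)\,\chi(m_2\Phi(y)-k).$$
Here $\chi$ is smooth, equals one on $[0,1]$, and vanishes outside $(-\frac12,\frac32)$. All coefficients $\zeta$ are independent and uniform on $[-\frac12,\frac12]$. The sizes are powers of two, with $m_1\asymp(p_tm_2)^{-1/s}$ and $m_2$ chosen as follows.

- $G_2$ has one layer with $m_2\asymp m^{l\epsilon}$ for each $l=0,\ldots,1/(6\epsilon)$.
- Each of $G_3,\ldots,G_7$ has a single layer, with $m_2\asymp m^{1/6}$.

In every layer, $m_2\le m_1$. Choose $c_0$ and the constant in $m_1$ small enough. Then, for large $n$, the functions $f_t$, $G_t$ and $\partial_yG_t$ are bounded by $1/2$ and are $s$-Hölder with constant one.

*Step 3: membership in $\mathcal M(s)$.* Fix the coefficients. For $t\ge3$, the pair $(Z_{t-1},\eta_t)$ is independent of $Y_1,\ldots,Y_{t-2}$. Hence (10) is a simplified PCC. The edge $e$ is Gaussian with $\rho=2^{-1/2}$. The only other nontrivial pair-copulae are those of $(Y_{r(t)},Y_t)$ and $(Z_{t-1},\eta_t)$.

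Each of these pairs has a conditional density of the form
$$k(y|x)=\pi\{y-G(x,y)\}\{1-\partial_yG(x,y)\},$$
where $\pi$ is a mixture of unit variance normal densities with means in $[-1,1]$. Since $|(\log\pi)'(z)|\le1+|z|$,
$$|\log k(y|x)-\log k(y|x')|\lesssim(1+|y|)|x-x'|^s,$$
$$|\log k(y|x)-\log k(y'|x)|\lesssim\Big|\int_y^{y'}(1+|z|)\,dz\Big|+|y-y'|^s .$$
Integrating the first inequality shows that the laws given $x$ and $x'$ are at Hellinger distance $\lesssim|x-x'|^s$. By Bayes' formula, the right-hand side of the second bounds the distance between the laws given $y$ and $y'$, up to a constant.

By Mills' ratio, the distribution functions $F$ of the variables in these pairs satisfy $(\lambda\circ F)'(y)\gtrsim1+|y|$. Condition 1 follows, with an absolute constant.

*Step 4: the upper levels.* For $T\le t<j$, let $\Pi_t(x)$ be the law of $(Y_{t+1},\ldots,Y_{j+1})$ given $Z_t=x$. It has period $p_t$ in $x$. Let $\bar\Pi_t$ be its average over a period.

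Under $\bar\Pi_t$, we have $Y_{t+1}=Z_{t+1}+p_{t+1}\xi$. Expand the normal density in $L_1$ to order $N$. Given the fractional part of $\xi$, the law of $Y_{t+1}$ is then within total variation $O(p_j^{N+1})$ of $N(0,1+\varsigma^2p_{t+1}^2)$. Up to this error, $Z_{t+1}$ modulo $p_{t+1}$ is uniform and independent of $Y_{t+1}$. So, for $t<j-1$, the law $\bar\Pi_t$ is within $O(p_j^{N+1})$ of $N(0,1+\varsigma^2p_{t+1}^2)\otimes\bar\Pi_{t+1}$. For $t=j-1$, apply the same expansion to the density of $(Z_j,Y_{j+1})$.

It follows that $\bar P=N(0,I_T)\otimes\bar\Pi_T$ is within total variation $O(n^{-2})$ of a normal law $P_0\in\mathcal M(s)$. Under $P_0$, only $Y_j$ and $Y_{j+1}$ are correlated, and $\rho=\{2(1+\varsigma^2p_j^2)\}^{-1/2}$. It now suffices to bound the chi-square divergence of the mixture from $\bar P^n$.

The laws $\Pi_T(x)$ and $\Pi_T(x')$ have successive normal conditional distributions with unit variances, whose means differ by $O(p_j)$. Their chi-square divergence is thus $O(p_j^2)$. By convexity, $\Lambda(x)=d\Pi_T(x)/d\bar\Pi_T-1$ has norm $O(p_j)$ in $L_2(\bar\Pi_T)$. Its average over a period is zero.

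*Step 5: the second moment.* Let $\mathrm E_y$ denote integration over $y\sim N(0,I_T)$. Regard $Z_1,\ldots,Z_T$ as functions of $y$ and $\zeta$ through (10). The likelihood ratio of one observation with respect to $\bar P$ is $J\{1+\Lambda(Z_T)\}$, where
$$J=\prod_{t=2}^T e^{(y_t^2-Z_t^2)/2}(1-\partial_yG_t).$$
Let primes refer to an independent copy $\zeta'$. Put $\Gamma(y)=\langle\Lambda(Z_T),\Lambda(Z_T')\rangle$, so that $|\Gamma|\lesssim p_j^2$. The second moment of the mixture likelihood ratio is
$$\mathrm E\{\mathrm E_y[JJ'(1+\Gamma)]\}^n\le\mathrm E\exp(n\mathrm E_y\Gamma+nR),\tag{11}$$
where $R=\mathrm E_y[(J-1)(J'-1)+(JJ'-1)\Gamma]$.

Number the layers $l=0,\ldots,L$ in the order listed. Layer $l$ divides $\mathbb R^T$ into $\nu_l=m_1m_2$ equiprobable cells. Fix $y$, a layer of $G_t$, and all coefficients except that of the cell of this layer containing $y$. Then $Z_t$ is uniform modulo $p_t$. By Step 2, the same holds successively for $Z_{t+1},\ldots,Z_T$. Consequently,
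$$\Gamma(y)\text{ has mean zero in this single coefficient, for every layer.}\tag{12}$$

Put $\nu=\min_l\nu_l$, and let $\omega$ be the largest value of $p_tm_2$ over the layers. Then $m^{s^6}\lesssim\nu\lesssim m$ and $\omega\asymp m^{1/6-s^6}$. Since $0.99^6>14/15$,
$$\omega\lesssim m^{-1}\nu^{1/4}\lesssim m^{-3/4}.\tag{13}$$
We have $|J-1|\lesssim\omega e^{c|y|}$. The first order terms of $J-1$ are centred in $\zeta$, so $|\mathrm E_\zeta J-1|\lesssim\omega^2e^{c|y|}$. Also, $\mathrm E\Gamma(y)=0$ and $\mathrm E[JJ'\Gamma(y)]=\|\mathrm E_\zeta(J-1)\Lambda(Z_T)\|^2$. Hence $\mathrm ER\lesssim\omega^4+\omega^2p_j^2$.

A coefficient in layer $l$ affects the integrand of $R$ only on a set of probability at most $4/\nu_l$. These sets have bounded overlap. By Cauchy–Schwarz, the squares of the bounded differences of $R$ sum to $O((\omega^2+\omega p_j^2)^2/\nu)$. McDiarmid's inequality gives
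$$\log\mathrm Ee^{2nR}\lesssim n\omega^4+n\omega^2p_j^2+n^2(\omega^2+\omega p_j^2)^2/\nu\lesssim1,\tag{14}$$
where we used (13), $n\le m^2$ and $np_j^2\lesssim m$.

*Step 6: the main term.* Colour the cells of each layer by the parities of $(i,k)$. Split $\mathbb R^T$ into at most $4^{L+1}$ regions according to the colours of the cells containing $y$. For one region, condition on the coefficients of all other colours. On that region, $\Gamma(y)$ then depends, in each layer, only on the coefficients of its own cell.

By (12), we may symmetrise one layer at a time, at a cost of a factor two each time. To bound $\|\mathrm E_y\Gamma\|_q/p_j^2$ for $q\ge2$, it therefore suffices to bound the $L_q$ norm of
$$\alpha=\mathrm E_y[\psi\,S_0S_1\cdots S_L].$$
Here $\psi$ is deterministic with $|\psi|\le1$, and $S_l(y)$ assigns independent random signs to the cells of layer $l$.

Let $\mathcal Q_l$ be the partition generated by layers $0,\ldots,l$. Layer $l\ge1$ cuts each set of $\mathcal Q_{l-1}$ into pieces of conditional probability at most $1/b_l$. For the layers of $G_2$, we may take $b_l\asymp m^\epsilon$. Each later layer uses a new coordinate, so there we may take $b_l\asymp m^{1/6}$.

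Put $N_l=\nu_0b_1\cdots b_l$. Then
$$N_L\asymp m^2,\qquad N_{l-1}\nu_l\gtrsim m^{2-\epsilon}\quad(1\le l\le L).\tag{15}$$
Indeed, for the layers of $G_2$ we have $N_{l-1}\asymp m^{1+(l-1)\epsilon}$ and $\nu_l\gtrsim m^{1-l\epsilon}$. For the later layers, $N_{l-1}\gtrsim m^{7/6}$ and $\nu_l\gtrsim m^{5/6}$.

Define
$$V_l=\mathrm E_y\big[\{\mathrm E_y(\psi S_{l+1}\cdots S_L\mid\mathcal Q_l)\}^2\big],$$
so that $V_L\le1$. Khintchine's inequality gives $\|\alpha\|_q^2\le q\|V_0\|_q/\nu_0$.

Given the later signs, $V_{l-1}$ is a nonnegative quadratic form in the signs of layer $l$. Its trace is at most $V_l/b_l$. By Jensen's inequality, its operator norm is at most $1/\nu_l$. The Hanson–Wright inequality [19] bounds the $L_q$ norm of such a form by a constant times its trace plus $q$ times its operator norm. Thus
$$\|V_{l-1}\|_q\lesssim\|V_l\|_q/b_l+q/\nu_l .$$
Iterating and using (15),
$$\|\alpha\|_q^2\lesssim\frac q{N_L}+\sum_{l=1}^L\frac{q^2}{N_{l-1}\nu_l}\lesssim q^2m^{\epsilon-2}.$$
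Hence $\|n\mathrm E_y\Gamma\|_q\lesssim qm^{-\epsilon/2}$ for all $q\ge2$, and $\mathrm E\exp(2n\mathrm E_y\Gamma)$ is bounded. Together with (14) and Cauchy–Schwarz, this bounds (11). Part (c) follows.

*Part (b).* Take $\tau=s^{j-2}<1/2$, $T=3$, $G_2=0$ and $p_3=m^{-s}$. Define $p_{t+1}$ and $f_t$ as before for $t\ge3$, so that again $p_j\asymp m^{-\tau}$. Now $Z_2=y_2$. Use two layers, both with amplitude $p_3$, $m_1\asymp m$ and $m_2=1$. The first is $G_3$, a function of $y_1$. The second replaces $f_2$ and is a function of $y_2$.

Each layer makes $Z_3$ uniform modulo $p_3$, so (12) holds. We have $\omega=m^{-s}$ and $\nu_0\asymp\nu_1\asymp b_1\asymp m$. Thus (15) holds, and (13) holds because $s\ge3/4$. The rest of the proof is unchanged. ∎
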